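# Full-Distance Compass Codes in Ion Traps with Crosstalk Errors of Any Range

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that pairwise Mølmer–Sørensen crosstalk with a known axis need not lower the distance of a CSS code in an ion chain. Rotating the idle ions preserves the circuit distance of bare-ancilla syndrome extraction for every CSS code, ion ordering and crosstalk range, with no added ions or entangling gates. For compass codes we give a chain that also protects the transversal CNOT, out to at least third neighbors. We show that rotations cannot protect the Bacon-Shor CNOT at unlimited range, and give a replacement gate that works at any range in any CSS circuit. As a result, every distance-$d$ compass code, with $d$ odd, prepares a logical Bell pair with failure probability $O(p^{(d+1)/2})$ under stochastic or coherent crosstalk. For Bacon-Shor-13 this turns a first-order crosstalk failure rate into a second-order one on the same 13 ions per block.

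## I. Introduction

Single ion chains have now hosted a fault-tolerant Bacon-Shor qubit [1] and a fault-tolerant universal gate set [2]. In these devices, light aimed at one ion also reaches others. An entangling gate can therefore put errors on two data qubits at once, which the usual fault-tolerant circuits are not designed to handle.

Debroy, Li, Huang and Brown [3] studied this problem for four $[[9,1,3]]$ compass codes, using a logical Bell-pair circuit with nearest-neighbor crosstalk. They searched for ion orderings in which no single crosstalk event causes a logical error. One exists for Surface-17, but for their circuits none exists for Bacon-Shor-13 or either Shor code. Their recommendation of Bacon-Shor-13 was therefore conditional on suppressing crosstalk by other means.

Later work supplied echo sequences that cancel the coherent part of crosstalk [4,5]. These do not remove stochastic crosstalk or change which residual errors are correctable. Closest to our approach, Heußen *et al.* [6] designed a Steane-code state preparation that tolerates fixed-phase $XX$ crosstalk. The idea of rotating a neighbor so that an $XX$ fault becomes a correctable $XZ$ fault is due to them. Loss of distance has remained a problem for long-range crosstalk. Liu *et al.* [7] find that a fully parallel surface code needs distance five to correct one crosstalk event. Bolsmann *et al.* [8] find a crosstalk floor in logical Bell-pair preparation with a parallel transversal gate.

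Here we obtain full distance for preparation, repeated error correction, logical CNOT and readout together, at every odd distance and every crosstalk range. To our knowledge, no earlier construction does this. We keep the fixed-axis assumption of Ref. [3], and run gates serially or with limited parallelism. All results are analytical.

Section II defines the codes and gates, and Section III the noise. Section IV constructs the protected circuits. Section V proves fault tolerance of the complete protocol and compares it with Ref. [3].

## II. Error Correction in an Ion Chain

### A. Compass codes

Let $d=2t+1\geq3$. Place data qubits at positions $(i,j)$ with $0\le i,j<d$, numbered $di+j$. For each pair of adjacent columns $j,j+1$, divide the rows into intervals. Each interval $I$ defines a check

$$\prod_{i\in I}X_{i,j}X_{i,j+1}.$$

The $Z$ checks are built in the same way from $Z_{i,j}Z_{i+1,j}$. Any choice for which all checks commute is a compass code [9]. The Bacon-Shor code has $2(d-1)$ checks, while the rotated surface code and the Shor codes have $d^2-1$. Each check has one ancilla.

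Define the row and column operators

$$R_i=\prod_j Z_{i,j},\qquad C_j=\prod_i X_{i,j}.$$

They commute with all checks, and $R_iR_{i+1}$ and $C_jC_{j+1}$ are products of checks. We take $Z_L=R_0$ and $X_L=C_0$, and ignore the state of any gauge qubits.

For a Pauli error $E$ on two blocks, let $w_X(E)$ count the indices $i$ for which $E$ anticommutes with $R_i$ in at least one block. Define $w_Z(E)$ in the same way from the $C_j$, and set $w=\max(w_X,w_Z)$. We use three properties.

- **(W1)** $w(EF)\le w(E)+w(F)$.
- **(W2)** A transversal CNOT preserves $w$, because it acts invertibly on the two blocks' parities at each index.
- **(W3)** If $E$ commutes with all checks and $w(E)<d$, it preserves the logical state. In each block, $E$ commutes with either all the $R_i$ or none, and $w<d$ excludes the second case. The same holds for the $C_j$.

### B. Gate implementations

The Mølmer–Sørensen (MS) gate couples the physical $X$ operators of two ions. We say that an ion has *axis* $X$ if it stores its qubit unrotated, and axis $Z$ if it stores it after a Hadamard. The physical $X$ of ion $n$ then acts on the stored qubit as its axis, written $\sigma_n$. All Pauli operators below refer to stored qubits.

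Since

$$\mathrm{CNOT}_{u\to v}=\exp\left[\tfrac{i\pi}{4}(I-Z_u)(I-X_v)\right],$$

a CNOT consists of one MS gate with $\sigma_u=Z$ and $\sigma_v=X$, together with single-qubit rotations [10]. The axes of the undriven ions, or *spectators*, do not affect the ideal circuit. We call the choice of these axes *parking*.

## III. Noise Models

### A. Ordinary faults

An ordinary fault is a flipped measurement outcome, or an arbitrary Pauli error on the support of one preparation, gate or single-qubit idle step. Parking rotations can also be faulty. This covers the depolarizing, dephasing and stochastic overrotation models of Ref. [3].

### B. Crosstalk

A crosstalk fault is an operator $\sigma_a\sigma_n$ following a layer of MS gates, where $a$ is a driven ion and $n$ is any other ion. Crosstalk has *range* $r$ if $n$ must lie within $r$ sites of some driven ion.

Serial gates with $r=1$ give the model of Ref. [3], in which each pair fails with probability of order $p_c=\sin^2(\pi\Omega_c/4\Omega_R)$. Here $\Omega_c/\Omega_R$ is the crosstalk Rabi ratio. We allow pair-dependent probabilities and $r=\infty$. Physical $XX$ couplings between ions of simultaneous gates are included.

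Coherent crosstalk replaces each fault by a rotation $\exp(-i\theta\sigma_a\sigma_n)$.

## IV. Tolerating Crosstalk in Ion Chains

### A. Syndrome extraction

A *round* measures all $X$ checks and then all $Z$ checks. In the $X$ half, each ancilla is prepared in $|+\rangle$, controls a CNOT onto every qubit of its check, and is measured in $X$. In the $Z$ half, each ancilla is prepared in $|0\rangle$, is the target of the CNOTs, and is measured in $Z$.

**Parking rule.** In the $X$ half, every ion has axis $Z$ except the data qubits currently being driven. In the $Z$ half, every ion has axis $X$ with the same exception. The rule applies to all blocks in the chain.

**Lemma 1.** *Consider a parked round of any CSS code, with serial gates, any ion ordering and $r=\infty$. A crosstalk fault is equivalent to outcome flips in that round, followed by a data error whose $X$ part and $Z$ part each act on at most one qubit.*

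*Proof.* By symmetry, consider the $X$ half. The only ion with axis $X$ is the driven data qubit, and the only driven ion with axis $Z$ is an ancilla. A fault therefore contains at most one data $X$, at most one data $Z$, and no ancilla $X$.

An ancilla $Z$ commutes with the remaining CNOTs and at most flips an outcome. Data errors propagate only as $Z$ onto $X$-check ancillas or as $X$ onto $Z$-check ancillas. These also flip outcomes without returning to the data. ∎

Consider repeated rounds that begin in a code state and end with an ideal round. The *circuit distance* is the least number of faults that change no outcome and leave a nontrivial logical error.

**Theorem 1.** *For every CSS code and ion ordering, serial parked rounds have the same circuit distance with crosstalk of unlimited range as without crosstalk.*

*Proof.* Adding fault types cannot increase the distance. Conversely, suppose $k$ faults cause an undetected logical error. By symmetry, assume its $X$ part is nontrivial.

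A crosstalk fault contributes at most one data $X$, by Lemma 1. So does any ordinary fault outside an $X$ half. Hence the $X$ error left by each of the $k$ faults can be produced by one ordinary $X$-type fault in an $X$ half.

Place all these replacements in the $X$ half of a single round, as in the crosstalk-free analysis of Ref. [11]. They flip no $X$ check, and their product commutes with every $Z$ check. Thus at most $k$ ordinary faults cause an undetected logical error. ∎

For compass codes, we order the gates of each $X$ check row by row, and those of each $Z$ check column by column [9,12]. We also allow simultaneous gates whose data qubits share a row index in the $X$ half, or a column index in the $Z$ half. Each row or column then takes two layers, so a round can run in $4d$ layers.

**Lemma 2.** *In such a round, with $r=\infty$, any single fault is equivalent to outcome flips in that round followed by a data error with $w\le1$.*

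*Proof.* Consider the $X$ half. The $X$ part of a crosstalk fault lies on driven data qubits, which share a row. Its $Z$ part touches at most one data qubit, since all driven ions with axis $Z$ are ancillas. As in Lemma 1, neither part spreads to other data.

The $Z$ part of an ordinary fault also reaches at most one data qubit. Its $X$ part spreads among the data only from an ancilla, onto the remaining qubits of that check. These form complete pairs $X_{i,j}X_{i,j+1}$, which commute with every $R_i$, plus at most one unpaired qubit. The unpaired qubit, and any data qubit hit directly by the same fault, lie in the row of the gate just performed. ∎

### B. Chains for the transversal CNOT

The parking rule works because an error along the ancilla's axis only flips an outcome. In a transversal CNOT both driven ions hold data, so we also use the ion ordering.

Lay out the rows of the first block in order, reversing every second row. Put $g$ ancillas between consecutive rows, where $g$ is the number of ancillas per block divided by $d-1$, rounded down. Any remaining ancillas go at the outer end. The second block, marked by primes, is the mirror image of the first. With dots for ancillas, the Bacon-Shor-13 chain is

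$$0\;1\;2\;\bullet\bullet\;5\;4\;3\;\bullet\bullet\;6\;7\;8\;\;8'\;7'\;6'\;\bullet\bullet\;3'\;4'\;5'\;\bullet\bullet\;2'\;1'\;0'.$$

Bacon-Shor codes have $g=2$. Surface and Shor codes have $g=d+1$.

Apply the $d^2$ CNOTs serially. During the gate at position $(i,j)$, park the data spectators in row $i$ of either block on $X$, and all other spectators on $Z$.

**Lemma 3.** *If $r\le g+1$, any single fault in this transversal CNOT leaves an error with $w\le1$. Either block may be the control.*

*Proof.* Within one block, two data ions in different rows are within $g+1$ sites only if they flank the same group of ancillas. Because alternate rows are reversed, they then share a column. Data ions in different blocks are within $g+1$ sites only if both lie in the last row.

Every data spectator in range is therefore in row $i$ with axis $X$, or in column $j$ with axis $Z$. The driven ions are at $(i,j)$. So a crosstalk fault has its data $X$ part in row $i$ and its data $Z$ part in column $j$.

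The remaining gates preserve Pauli type and copy errors only between equal positions, so this stays true. An ordinary fault is confined to one position. Errors on the idle ancillas are erased when they are reset. ∎

### C. A CNOT for unlimited range

Some restriction on the range in Lemma 3 is unavoidable.

**Proposition 1.** *Take two Bacon-Shor blocks with $r=\infty$. For any serial order of the transversal CNOT and any spectator axes in $\{X,Y,Z\}$, some $d-1$ faults combine into a nontrivial logical operator.*

The proof is in Appendix A. To get around this obstruction, we use the standard measurement-based CNOT [13] on physical qubits, with each measurement repeated and parked. It needs two helper ions $m$ and $a$, for which two idle check ancillas suffice.

**Relayed CNOT from $u$ to $v$.**

1. Prepare $m$ in $|+\rangle$.
2. Measure $Z_uZ_m$ using $a$ as a $Z$-check ancilla, with serial gates and all spectators on $X$. Repeat until one value $\alpha\in\{0,1\}$ has appeared $t+1$ times.
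3. Measure $X_mX_v$ using $a$ as an $X$-check ancilla, with serial gates and all spectators on $Z$. Repeat until one value $\beta$ has appeared $t+1$ times.
4. Measure $m$ in $Z$, with outcome $\gamma$. Apply $Z_u^{\beta}X_v^{\alpha+\gamma}$.

To verify the gate, take the input $|x\rangle_u|y\rangle_v$. Step 2 sets $m$ to $x\oplus\alpha$. The measurements in steps 3 and 4 leave $(-1)^{\beta e}|x\rangle|y\oplus e\rangle$, where $e=x\oplus\alpha\oplus\gamma$. The correction gives $|x\rangle|y\oplus x\rangle$, up to a phase independent of $x$ and $y$.

The gate uses $2(d+1)$ MS gates when no fault occurs, and never more than $4d$.

Call a qubit *outside* if it is not $u$, $v$, $m$ or $a$. Call a Pauli error *elementary* if it is supported on $\{u,v\}$ or on one outside qubit. These are the ordinary faults of a direct CNOT and its idle spectators.

**Theorem 2.** *Let $r=\infty$. A relayed CNOT with $k\le t$ faults equals the ideal CNOT followed by a Pauli error. The $X$ part of this error is a product of at most $k$ elementary errors, and so is the $Z$ part.*

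*Proof.* Compare the run with a fault-free run that has the same numbers of repetitions. Pauli faults propagate to Pauli errors and outcome flips, and wrong outcomes only change the Pauli correction. The net error is therefore a Pauli operator. Its $X$ part on $\{u,v\}$ arises only from $X$ errors on $u,v,m,a$, either directly or through $\alpha$ and $\gamma$.

Each fault touches at most one outside qubit, and errors there do not spread. There are two cases.

*Some fault has no $X$ part on an outside qubit.* Then at most $k-1$ outside qubits carry an $X$ error. The whole $X$ error on $\{u,v\}$ is one more elementary error, for a total of at most $k$.

*Every fault has an $X$ part on an outside qubit.* Spectators are on $Z$ in step 3, so each fault is either a single-qubit outside error or a crosstalk fault in step 2. The driven factor of such a crosstalk fault is $Z_u$, $Z_m$ or $X_a$. The only $X$ errors on $u,v,m,a$ are therefore copies of $X_a$ in step 2. Each flips one outcome and is then erased by the reset.

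At most $t$ of these outcomes are wrong, so $\alpha$ is correct. No $X$ error reaches $u$, $v$ or $m$, so $\gamma$ is also correct. The $X$ part thus consists only of the outside errors, of which there are at most $k$.

For the $Z$ part, exchange $X$ with $Z$ and step 2 with step 3. In the second case the only internal $Z$ errors are copies of $Z_a$ in step 3, and the vote gives the correct $\beta$. ∎

Theorem 2 does not refer to a code. Suppose a CSS circuit tolerates $t$ ordinary $X$-type faults together with $t$ ordinary $Z$-type faults. After its CNOTs are replaced by relayed CNOTs, run one at a time, it tolerates any $t$ faults including crosstalk of unlimited range. Appendix B shows that a gate count linear in $d$ is necessary for nonadaptive CSS replacements with this property.

## V. Results and Discussion

### A. Fault tolerance of the full circuit

An error-correction (EC) stage uses Shor's repetition rule [14]. It repeats parked rounds on both blocks until $t+1$ consecutive syndromes agree, stopping after at most $(t+1)^2$ rounds.

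In each block, it then applies a Pauli recovery with the accepted syndrome that anticommutes with at most $t$ of the $R_i$ and at most $t$ of the $C_j$. Such a recovery exists because the checks are independent, and multiplying by $X_L$ or $Z_L$ complements the corresponding set of indices.

Each block starts with all data qubits in $|0\rangle$ or all in $|+\rangle$. We apply an EC stage, and then any sequence of transversal CNOTs, each followed by an EC stage. Finally, each block is measured transversally in $Z$ or $X$ and decoded by the majority of its $R_i$ or $C_j$ values. Using one CNOT on $|+\rangle_L|0\rangle_L$ gives the Bell-pair benchmark of Ref. [3].

**Theorem 3.** *Take any compass code of distance $d=2t+1$. Use the CNOT of Section IV B if $r\le g+1$, or relayed CNOTs for arbitrary $r$ and ion ordering. Count preparation as part of the first EC stage. Suppose every EC–CNOT–EC segment, and the final EC–readout segment, contains at most $t$ faults, ordinary or crosstalk. Then the logical outcomes have their ideal distribution.*

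*Proof.* We show by induction that an EC stage with $s$ faults outputs a code state with the correct logical state, up to an error with $w\le s$.

*The accepted syndrome.* With at most $t$ faults, $(t+1)^2$ rounds contain $t+1$ consecutive fault-free rounds, and their syndromes agree. The stage therefore accepts a syndrome. Among the $t+1$ agreeing rounds, at least one is fault-free. Call it the reference round.

Just after the reference round, the data have exactly the accepted syndrome. By Lemma 2 and (W1), later faults in the stage add an error with $w\le s$. It remains to show that the recovery is correct for the state at the reference round.

*The first stage.* In a block started in $|0\rangle$, all $R_i$ equal $+1$, and ideal check measurements preserve them. By Lemma 2, the set $B$ of rows with $R_i=-1$ at the reference round has at most $t$ elements.

The recovery restores all checks, so it makes the $R_i$ equal. It therefore flips either $B$ or its complement. The complement has at least $t+1$ elements, so the recovery flips $B$ and gives $Z_L=+1$. For a block started in $|+\rangle$, use the $C_j$ instead.

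*Later stages.* Let the preceding EC stage and the CNOT contain $s_1$ and $s_2$ faults. By induction, (W1), (W2), and either Lemma 3 or Theorem 2, the incoming error has $w\le s_1+s_2$. At the reference round it has $w\le s_1+s_2+s\le t$.

In each block, the product of this error and the recovery commutes with all checks and has $w\le2t<d$. By (W3), it preserves the logical state.

*Readout.* In a code state, all the $R_i$ agree with $Z_L$. Faults in the last EC stage and the readout flip at most $t$ of the $2t+1$ values, so the majority is correct. The same holds for the $C_j$. ∎

Bacon-Shor's unitary encoders may replace the product states. For $|+\rangle_L$, prepare a GHZ state on each column with spectators on $X$. For $|0\rangle_L$, use the dual circuit on the rows with spectators on $Z$. All gates stay within one column or row, respectively. Each fault thus flips at most one $C_j$ of a $|+\rangle_L$ block and at most one $R_i$ of a $|0\rangle_L$ block, which is all the proof needs.

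### B. Logical error rates

Let $P_L$ be the probability that the Bell-pair circuit returns the wrong $X_LX_L$ or $Z_LZ_L$ parity. Index by $\ell$ all fault locations in the longest possible run, counting each crosstalk pair separately. For independent faults with probabilities $p_\ell$, Theorem 3 and a union bound give

$$P_L\le\frac{\left(\sum_\ell p_\ell\right)^{t+1}}{(t+1)!}.\tag{1}$$

Now let some locations be coherent rotations by angles $\theta_\ell$, generated by the allowed faults. Set $\eta_\ell=|\theta_\ell|$ at these locations and $\eta_\ell=\sqrt{2p_\ell}$ elsewhere. Appendix C gives

$$P_L\le\left[\frac{\left(\sum_\ell\eta_\ell\right)^{t+1}}{(t+1)!}\right]^2.\tag{2}$$

At fixed $d$, both bounds are $O(p^{(d+1)/2})$ when all $p_\ell$ and $\theta_\ell^2$ are $O(p)$. The unencoded CNOT fails at first order. All four nine-qubit codes therefore have a positive pseudothreshold for any fixed mixture of dephasing, overrotation and crosstalk, including pure crosstalk.

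| Code | Ref. [3], $r=1$ | Full distance with no added MS gates | Full distance with relayed CNOT |
|---|---|---|---|
| Bacon-Shor-13 | no safe chain | $r\le3$ | any $r$ |
| Shor-6X2Z, Shor-6Z2X | no safe chain | $r\le5$ | any $r$ |
| Surface-17 | safe chain | $r\le5$ | any $r$ |
| Compass codes, odd $d>3$ | not treated | $r\le g+1$ | any $r$ |

The gain grows with distance. If all spectators stay on $X$ and $r=\infty$, then $t$ crosstalk faults and one single-qubit fault in a single $X$ half can produce $X_L$. Parking thus raises the circuit distance of syndrome extraction from at most $(d+1)/2$ to $d$.

### C. Costs and limitations

The compass-code protocols add no ions. Parking a round adds no MS gates. It adds at most two single-qubit rotations per $X$-check gate and two per data qubit, or $4d(d-1)+2d^2$ per block.

For $d=3$ this is 42 rotations. At the ratio $p_{1q}=p_{2q}/10$ used in Ref. [3], their total error is $4.2\,p_{2q}$, compared with $24\,p_{2q}$ for the round's MS gates. Relaying is needed only for the transversal CNOT, and only when $r>g+1$. At $d=3$ it raises that gate's fault-free cost from 9 to 72 MS gates.

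The results require a known spectator axis. A known optical phase can be absorbed into the parking rotations, at the price of more single-qubit gates. A phase error $\delta$ leaves an unprotected fault with probability of order $p_c\sin^2\delta$. This phase was stable to tens of degrees over hours in Ref. [6], but drifted within seconds in Ref. [5]. Our theorems do not cover an unknown phase.

Equations (1) and (2) establish the order of the logical error rate, but their constants are loose. They do not determine which code is best at a given finite error rate, and they do not imply a threshold as $d\to\infty$.

## VI. Conclusion

The first-order sensitivity of Bacon-Shor-13 and the Shor codes to fixed-axis crosstalk can be removed by changing the basis in which idle ions are stored and reordering the chain. The same construction gives every odd-distance compass code its full distance through third-neighbor crosstalk, with no added ions or entangling gates. Syndrome extraction is protected at any range, and the relayed CNOT extends this protection to general CSS circuits. Bacon-Shor-13 therefore does not need separate crosstalk suppression to be fault tolerant in the model of Ref. [3]. How this shifts the ranking of the codes at finite error rates remains open.

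## Appendix A: Proof of Proposition 1

Choose three diagonal positions and name them $q_1,q_2,q_3$ in the order of their gates. Primes denote the target block.

First suppose the control ion $q_2$ has axis $X$ during both gates $q_1$ and $q_3$. Take the faults $X_{q_1'}X_{q_2}$ and $X_{q_3'}X_{q_2}$ at those gates. Only the first $X_{q_2}$ is copied to the target, so the net error is $X_{q_1'}X_{q_2'}X_{q_3'}$. It flips three row parities.

Otherwise, $q_2$ has axis $P\in\{Y,Z\}$ during a gate $q\in\{q_1,q_3\}$. Let $n$ be the control ion in the row of $q_2$ and the column of the remaining chosen position. Take the crosstalk fault $Z_qP_{q_2}$ and the ordinary fault $P_n$. Place $P_n$ before the whole CNOT if $q=q_1$, and after it if $q=q_3$.

The net $Z$ part is $Z_qZ_{q_2}Z_n$, which flips three column parities. Any $X$ part is the pair $X_{q_2}X_n$, possibly copied to the target. This pair lies in one row, so it commutes with all Bacon-Shor checks and with $X_L$ and $Z_L$.

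In either case, add $d-3$ single-qubit faults at the output, on the remaining diagonal positions. Use $X$ on the target in the first case and $Z$ on the control in the second. The result flips every row parity or every column parity of one block, so it is a nontrivial logical operator. ∎

Splitting these $2t$ faults into two sets of $t$ gives errors with equal syndromes and different logical effects. No decoder corrects both.

## Appendix B: A Lower Bound on the CNOT Overhead

Consider a nonadaptive implementation of a CNOT that uses $N$ serial CNOTs on $u$, $v$ and any helper ions, together with single-qubit preparations and measurements in the $X$ and $Z$ bases. Its final $X$ corrections depend only on $Z$-basis outcomes, and its $Z$ corrections only on $X$-basis outcomes.

**Proposition 2.** *Suppose there are at least $t$ outside qubits, parked on Pauli axes. If the implementation satisfies the conclusion of Theorem 2, then $N>t$.*

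*Proof.* Suppose $N\le t$, and assign a different outside qubit $n_\ell$ to each gate $\ell$. If the axis of $n_\ell$ during that gate is $X$ or $Y$, let $F_\ell$ be $X$ on the gate's target. Otherwise let $F_\ell$ be $Z$ on its control. Each $F_\ell\sigma_{n_\ell}$ is a crosstalk fault.

Any $k$ faults of the first kind put $X$ parts on $k$ different outside qubits. This uses all $k$ elementary errors allowed, so they leave no $X$ error on $\{u,v\}$. Likewise, faults of the second kind leave no $Z$ error there. The two error types propagate and are corrected separately, so no subset of the $F_\ell$ changes the operation on $u$ and $v$.

Now insert each $F_\ell$ independently with probability $1/2$. The circuit still implements a CNOT. But every gate now fully dephases its control in $Z$ or its target in $X$. It can therefore be replaced by a measurement of that ion and a conditional Pauli on the other. Local operations and classical communication would then implement an entangling gate, which is impossible. ∎

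The relayed CNOT with exactly $d$ repetitions of each measurement and majority votes belongs to this class. It has $N=4d$, which is optimal up to a constant factor.

## Appendix C: Coherent Errors

We use the fault-path expansion of Ref. [15]. Unroll the protocol to its longest run, store all outcomes in registers, and condition the optional operations on those registers. Each noise location is then an isometry $V_\ell=V_\ell^0+\Delta_\ell$, where $V_\ell^0$ is noiseless.

A coherent rotation has $\|\Delta_\ell\|\le|\theta_\ell|$. The standard dilation of a Pauli channel has

$$\|\Delta_\ell\|^2=2-2\sqrt{1-p_\ell}\le2p_\ell .$$

In both cases $\|\Delta_\ell\|\le\eta_\ell$, and $\Delta_\ell$ acts on the ions as a linear combination of the identity and allowed faults.

Expand the full evolution in the $\Delta_\ell$. By Theorem 3, terms with at most $t$ such factors have zero amplitude on the wrong parity. Group the remaining terms by the locations $\ell_1<\dots<\ell_{t+1}$ of their first $t+1$ factors. Within a group, all later locations sum back to isometries, so the group has norm at most $\eta_{\ell_1}\cdots\eta_{\ell_{t+1}}$.

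The failure amplitude is therefore at most $(\sum_\ell\eta_\ell)^{t+1}/(t+1)!$. Squaring gives Eq. (2).

## References

1. L. Egan *et al.*, Nature **598**, 281 (2021); arXiv:2009.11482.
2. L. Postler *et al.*, Nature **605**, 675 (2022).
3. D. M. Debroy, M. Li, S. Huang and K. R. Brown, Quantum Sci. Technol. **5**, 034002 (2020); arXiv:1910.08495.
4. P. Parrado-Rodríguez, C. Ryan-Anderson, A. Bermudez and M. Müller, Quantum **5**, 487 (2021).
5. C. Fang, Y. Wang, S. Huang, K. R. Brown and J. Kim, Phys. Rev. Lett. **129**, 240504 (2022).
6. S. Heußen *et al.*, Phys. Rev. A **107**, 042422 (2023); arXiv:2301.10017.
7. F. Liu, G. Tang, L. Duan and Y. Wu, arXiv:2501.09554.
8. K. Bolsmann, A. Kahan, A. Bermúdez and M. Müller, arXiv:2611.25740.
9. M. Li, D. Miller, M. Newman, Y. Wu and K. R. Brown, Phys. Rev. X **9**, 021041 (2019).
10. D. Maslov, New J. Phys. **19**, 023035 (2017).
11. A. Strikis, D. E. Browne and M. E. Beverland, arXiv:2603.05481.
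12. M. Li, D. Miller and K. R. Brown, Phys. Rev. A **98**, 050301 (2018).
13. C. Horsman, A. G. Fowler, S. Devitt and R. Van Meter, New J. Phys. **14**, 123011 (2012).
14. P. W. Shor, in *Proceedings of the 37th Symposium on Foundations of Computer Science* (1996), p. 56.
15. P. Aliferis, D. Gottesman and J. Preskill, Quantum Inf. Comput. **6**, 97 (2006).
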